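\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf The Pinching Threshold for a Paneitz Type Problem:\\ Existence and Nonexistence Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.}
We study $\D^2u=Ku^{(n+4)/(n-4)}$, $u>0$ in $\Om$, $u=\D u=0$ on $\partial\Om$, for $n\ge6$. Ben Ayed, El Mehdi and Hammami found a solution under topological conditions on $\{K\ge\bar c\}$, provided that $\max K/\bar c$ is close enough to $1$. We replace this proviso by $\bar c^{-\theta}\le K(y_0)^{-\theta}+K(y_1)^{-\theta}$, where $\theta=(n-4)/4$ and $y_0,y_1$ are the two highest critical points of $K$. We then show that this condition is optimal, up to a dimensional constant in front of $K(y_0)^{-\theta}$, for every value of $K(y_0)/K(y_1)$. In particular the theorem is false without a pinching condition, even in a ball.

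\noindent{\bf Mathematics Subject Classification:} 35J40, 35B33, 35B44, 58E05.

\noindent{\bf Key words:} Critical Sobolev exponent, Critical points at infinity, Pinching, Pohozaev identity.\par}

\section{Introduction and Main Results}

Let $\Om\subset\R^n$, $n\ge6$, be a smooth bounded domain and let $K\in C^3(\ov\Om)$ be positive. We consider
$$
(P)\qquad \D^2u=Ku^p,\quad u>0\ \text{ in }\Om,\qquad u=\D u=0\ \text{ on }\partial\Om,
$$
and we use throughout the notation
$$
p=\frac{n+4}{n-4},\qquad q=p+1,\qquad \sigma=\frac{n-4}2,\qquad\theta=\frac{n-4}4 .
$$
This is the Euclidean model of the prescribed $Q$-curvature equation. It is variational but not compact: a bubble concentrating at a point $x$ is almost a solution. Its energy $\int Ku^q$ tends to $S_nK(x)^{-\theta}$, where $S_n$ is the constant defined in Section 2.

Our starting point is a theorem of Ben Ayed, El Mehdi and Hammami \cite{BEH}, which follows the methods of Bahri \cite{B} and Aubin--Bahri \cite{AB}. Let $G(x,y)=|x-y|^{4-n}-H(x,y)$ be the Green function of $\D^2$ under the Navier condition, and put
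$$
\Lambda(x)=-\frac{\D K(x)}{60K(x)}+H(x,x)\quad(n=6),\qquad \Lambda(x)=-\frac{\D K(x)}{K(x)}\quad(n\ge7).
$$
Write $K^c=\{x\in\ov\Om: K(x)\ge c\}$. The assumptions of \cite{BEH} are as follows.

\smallskip
\noindent$(A_0)$\quad $\partial K/\partial\nu<0$ on $\partial\Om$, where $\nu$ is the outward normal.

\noindent$(A_1)$\quad $K$ is a Morse function. Its critical points are ordered so that $K(y_0)\ge\dots\ge K(y_l)>K(y_{l+1})\ge\cdots$.

\noindent$(A_2)$\quad $\Lambda(y_i)>0$ for $i\le l$, and $\Lambda(y_i)<0$ for $i>l$.

\noindent$(A_3)$\quad The closure $X$ of the union of the stable manifolds of $y_0,\dots,y_l$, for a decreasing Morse--Smale pseudogradient of $K$, is not contractible.

\noindent$(A_4)$\quad $X$ is contractible in $K^{\bar c}\cap\Om$ for some $\bar c\in(0,K(y_l))$.

\smallskip
\noindent Theorem 1.1 of \cite{BEH} states that $(P)$ is then solvable if $K(y_0)/\bar c\le1+c_0$, where $c_0>0$ is unspecified and independent of $K$. We ask what the correct pinching condition is, and whether one is needed at all.

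For further results on $(P)$ see \cite{BH,SH}. Pinching has been studied most closely for the scalar curvature of closed manifolds. There Malchiodi and Mayer \cite{MM1,MM2} classified the subcritical blow-ups with bounded energy and zero weak limit. They deduced existence theorems under explicit pinching conditions, including conditions localized in the range of $K$; see also \cite{F,M}. The threshold in Theorem \ref{t:1} is the fourth order analogue of the lowest two-bubble level in their classification.

On the negative side, Bianchi \cite{Bi} found rotationally symmetric, nonmonotone functions on the sphere which are not conformal scalar curvatures. Leung and Zhou \cite{LZ} showed that the one-bubble condition of a symmetric existence theorem cannot be dropped entirely. The nonexistence examples of \cite[Theorem 2]{MM2} have a single local maximum. We know of no nonexistence result under $(A_0)$--$(A_4)$, and of no quantitative comparison between the two sides.

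Our existence theorem does not require $K$ to be a Morse function. Under $(A_0)$, the flow $\phi_t$ of $\n K$ maps $\ov\Om$ into $\Om$ for $t>0$. We assume the following.

\smallskip
\noindent$(B_1)$\quad There are $\bar c>0$ and a nonempty compact set $D\subset\Om$, with $\min_DK>\bar c$ and $\phi_t(D)\subset D$ for $t\ge0$, such that every critical point $y\in K^{\bar c}$ satisfies either $y\in\operatorname{int}D$ and $\Lambda(y)>0$, or $y\notin D$ and $\Lambda(y)<0$.

\noindent$(B_2)$\quad No continuous map $K^{\bar c}\to D$ has a restriction to $D$ homotopic to the identity.

\smallskip
\noindent For instance, $(B_2)$ holds if $H_*(D)\to H_*(K^{\bar c})$ is not injective. Let $y_0$ be a global maximum point of $K$ and put $K_0=K(y_0)$. If $y_0$ is nondegenerate, let $K_1$ be the supremum of $K$ over the other critical points (with $K_1^{-\theta}=\infty$ if there are none). If $y_0$ is degenerate, let $K_1=K_0$.

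\begin{thm}\label{t:1}
Let $n\ge6$, and assume $(A_0)$, $(B_1)$, $(B_2)$ and
\begin{equation}\label{pinch}
\bar c^{-\theta}\le K_0^{-\theta}+K_1^{-\theta}.
\end{equation}
Then $(P)$ has a solution with $\int_\Om Ku^q<S_n\bar c^{-\theta}$.
\end{thm}

\begin{cor}\label{c:1}
Let $n\ge6$ and assume $(A_0)$--$(A_4)$. If $\bar c^{-\theta}\le K(y_0)^{-\theta}+K(y_1)^{-\theta}$, then $(P)$ has a solution. In particular, Theorem 1.1 of \cite{BEH} holds with $1+c_0=2^{4/(n-4)}$.
\end{cor}

Condition \eqref{pinch} puts no upper bound on $K(y_0)/\bar c$, so arbitrarily many bubbles may fit below the level under consideration. The next theorem shows that \eqref{pinch} has the right form.

\begin{thm}\label{t:2}
Let $n\ge6$ and let $\Om$ be the unit ball. There is a constant $C_n$ with the following property. For every $R\ge1$ there is a positive $K\in C^\infty(\ov\Om)$, with exactly three critical points $y_0,y_1,y_2$, which satisfies $(A_0)$--$(A_4)$ with $l=1$ and $\bar c=K(y_2)$, such that
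$$
K(y_0)=R\,K(y_1),\qquad \bar c^{-\theta}\le C_nK(y_0)^{-\theta}+K(y_1)^{-\theta},
$$
and for which $(P)$ has no solution.
\end{thm}

\begin{rem}
{\bf i)} Theorem \ref{t:2} excludes solutions of every energy. Hence $(A_0)$--$(A_4)$ alone do not imply existence.

{\bf ii)} Letting $R\to\infty$ shows that the coefficient $1$ of $K(y_1)^{-\theta}$ in Corollary \ref{c:1} cannot be increased. It also shows that $K(y_l)/\bar c\le1+c_0$ is not sufficient, however small $c_0$ is.

{\bf iii)} The best coefficient of $K(y_0)^{-\theta}$ lies in $[1,C_n]$, and the supremum of the admissible values of $1+c_0$ lies in $[2^{1/\theta},(1+C_n)^{1/\theta}]$. We do not determine these two numbers exactly.
\end{rem}

Theorem \ref{t:1} is proved by subcritical approximation, as in \cite{MM2}. Pohozaev identities, used in the spirit of \cite{Li,JLX}, show that only one bubble can form below the threshold. A pseudogradient modelled on that of \cite{BEH} then produces a map forbidden by $(B_2)$. The proof of Theorem \ref{t:2} needs no blow-up analysis: it compares a Pohozaev integral with the square of the mass of $Ku^p$. A comparison of this kind was used by Li, Wu and Zhou \cite{LWZ} for a sign-changing curvature with one peak on a torus. Here $K$ is positive and has a saddle point, and concentration has to be excluded along a whole segment.

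Section 2 collects the tools, and Section 3 contains the expansions near one bubble. Theorem \ref{t:1} and its corollary are proved in Section 4, and Theorem \ref{t:2} in Section 5.

\section{Preliminaries}

Let $\cH=H^2\cap H^1_0(\Om)$, with $(u,v)=\int\D u\D v$, norm $\|\cdot\|$ and unit sphere $\Sigma$. We write $|\cdot|_m$ for the $L^m$ norm, $q'=q/p$, $\Gamma(x)=|x|^{4-n}$ and $d(x)=\operatorname{dist}(x,\partial\Om)$.

The solution of $\D^2u=f$ under the Navier condition is $u=\gamma\int G(\cdot,y)f(y)\,dy$, with $\gamma=\gamma(n)>0$. The maximum principle gives $G>0$ and $H>0$. By Hopf's lemma and boundary regularity, for $x$ in a compact subset of $\Om$ and all $y\in\Om$, the functions $H$ and $\n_xH$ are bounded and
\begin{equation}\label{green}
c\,\Gamma(x-y)d(y)\le G(x,y)\le C\,\Gamma(x-y)d(y),\qquad|\n_xG(x,y)|\le C|x-y|^{3-n}d(y).
\end{equation}

By \cite{Lin}, the positive solutions of $\D^2u=u^p$ in $\R^n$ are the functions
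$$\delta_{a,\la}(x)=c_n\la^\sigma(1+\la^2|x-a|^2)^{-\sigma}.$$
Put $S_n=\int_{\R^n}\delta_{0,1}^q$. By \cite{V}, we have $\|u\|^2\ge S_n^{4/n}|u|_q^2$ on $\cH$, and weak solutions of $(P)$ are classical.

Let $P\delta_{a,\la}\in\cH$ solve $\D^2P\delta_{a,\la}=\delta_{a,\la}^p$ under the Navier condition. Let $E_{a,\la}\subset\cH$ be the orthogonal complement of $P\delta_{a,\la}$ and of its first derivatives in $(a,\la)$. We use the following known facts; see \cite{BC,BH} and \cite[Propositions 2.1, 2.3 and Section 3]{BEH}.

\begin{pro}\label{p:known}
Let $\Om'\Subset\Om$ be open. For $a\in\Om'$ and $\la$ large the following hold.

(i) The function $\varphi=\delta_{a,\la}-P\delta_{a,\la}$ satisfies $0\le\varphi\le\delta_{a,\la}$, $\varphi=c_n\la^{-\sigma}H(a,\cdot)+O(\la^{-n/2})$ and $|\la\partial_\la\varphi|_q+|\la^{-1}\partial_a\varphi|_q=O(\la^{-\sigma})$.

(ii) $\|v\|^2-p\int\delta_{a,\la}^{p-1}v^2\ge c\|v\|^2$ for $v\in E_{a,\la}$.

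(iii) The formula $u=(P\delta_{a,\la}+v)/\|P\delta_{a,\la}+v\|$, with $v\in E_{a,\la}$ small, defines smooth coordinates $(a,\la,v)$ on a neighborhood in $\Sigma$ of the normalized bubbles. The admissible size of $v$ does not depend on $\la$.
\end{pro}

For small $\tau\ge0$ put $s=q-\tau$, and let $(P_\tau)$ be problem $(P)$ with $p$ replaced by $s-1$. On $\{u\in\cH:u_+\ne0\}$ define the $0$-homogeneous $C^2$ functional
$$
J_\tau(u)=\|u\|^2\Big(\int Ku_+^s\Big)^{-2/s}.
$$
Its critical points are the positive multiples of the solutions of $(P_\tau)$, and a solution satisfies $J_\tau(u)=(\int Ku^s)^{1-2/s}$. For $\tau>0$, $J_\tau$ satisfies the Palais--Smale condition on $\Sigma$.

\begin{lem}\label{l:poh}
Let $u$ solve $(P_\tau)$, and put $f=Ku^{s-1}$ and $\omega=-\D u$.

(i) For $e\in\R^n$ and a ball $B$,
$$
\frac1s\int_{\Om\cap B}\partial_eK\,u^s=\int_{\partial\Om\cap B}(e\cdot\nu)\,\partial_\nu u\,\partial_\nu\omega+O(m^2+m^s),\qquad m=\|u\|_{C^3(\ov\Om\cap\partial B)},
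$$
and $\partial_\nu u\,\partial_\nu\omega\ge0$ on $\partial\Om$. Here the $C^3$ norm includes all derivatives of order at most $3$.

(ii) If $\tau=0$, $\Om$ is a ball and $y\in\Om$, then $\int_\Om(x-y)\cdot\n K\,u^q\ge0$.

(iii) For $B=B(z,r)\Subset\Om$,
\begin{equation}\label{poh}
\sigma\tau\int_BKu^s+\int_B(x-z)\cdot\n K\,u^s+T_1-T_2=r\int_{\partial B}Ku^s,
\end{equation}
where
\begin{align*}
T_1&=s\gamma\sigma\int_B\int_{\Om\setminus B}\frac{|y-z|^2-|x-z|^2}{|x-y|^{n-2}}f(x)f(y)\,dy\,dx\ \ge0,\\
T_2&=s\gamma\int_B\int_\Om\big(\sigma H+(x-z)\cdot\n_xH\big)(x,y)f(x)f(y)\,dy\,dx .
\end{align*}
\end{lem}

\begin{proof}
For (i), integrate $f\partial_eu=\dv\big[(\n u\cdot\n\omega-\omega^2/2)e-\partial_eu\n\omega-\partial_e\omega\n u\big]$. The sign holds because $u$ and $\omega$ are positive in $\Om$ and vanish on $\partial\Om$.

In (ii), the integral equals $q\int_{\partial\Om}((x-y)\cdot\nu)\partial_\nu u\,\partial_\nu\omega$, by the Rellich--Pohozaev identity \cite{Mi}.

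For (iii), take $z=0$ and compute $s\int_Bf(\sigma u+x\cdot\n u)$ in two ways. First integrate by parts, using $\sigma s-n=-\sigma\tau$. Then insert the Green representation, noting that
$$(\sigma+x\cdot\n_x)\Gamma(x-y)=\sigma(|y|^2-|x|^2)|x-y|^{2-n}.$$
This kernel is antisymmetric, so $B\times B$ contributes nothing.
\end{proof}

\begin{lem}\label{l:sup}
Let $B=B(\zeta,R)$, and let $g\ge0$ on $\R^n$. Let $w$ be bounded on $B$, with $0\le w\le\gamma\Gamma*g$ and $g\le Vw$ there, where $V\ge0$. If $\gamma\sup_{x\in B}\int_B\Gamma(x-y)V(y)\,dy\le2^{3-n}$, then
$$w\le C(n)\int(R+|y-\zeta|)^{4-n}g(y)\,dy\quad\text{on }B(\zeta,R/2).$$
\end{lem}

\begin{proof}
Denote the last integral by $I$. Put $\rho(x)=\operatorname{dist}(x,\partial B)$ and $Z=\sup_B\rho^{n-4}w$. The region $|y-x|<\rho(x)/2$ contributes at most $\frac12Z\rho(x)^{4-n}$ to $\gamma\Gamma*g(x)$. Outside this region, $R+|y-\zeta|\le5R|y-x|/\rho(x)$. Hence $Z\le Z/2+CR^{n-4}I$.
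\end{proof}

\section{Expansion of the Functional and its Gradient}

In this section $a$ stays in a compact subset of $\Om$, $\delta=\delta_{a,\la}$ and $v\in E_{a,\la}$. All remainders are uniform as $\la\to\infty$, $\tau\log\la\to0$ and $\|v\|\to0$. By \cite[Proposition 3.1]{BEH} and by rescaling, respectively, there is $c'=c'(n)>0$ such that
\begin{equation}\label{energy}
\begin{aligned}
J_0(P\delta)&=(S_nK(a)^{-\theta})^{4/n}\big(1+c'\Lambda(a)\la^{-2}+o(\la^{-2})\big),\\
J_\tau(P\delta)&=(S_nK(a)^{-\theta})^{4/n}(1+o(1)).
\end{aligned}
\end{equation}
Put $w=P\delta+v$ and $F=\|w\|^2\n J_\tau(w)/(2J_\tau(w))$. Set
$$r=\frac{|\n K(a)|}\la+\frac1{\la^2}+\tau .$$

\begin{pro}\label{p:grad}
We have $\|F\|\le C(r+\|v\|)$ and, for some $\kappa=\kappa(n)>0$,
\begin{align}
(F,v)&\ge c\|v\|^2-Cr\|v\|,\label{g1}\\
(F,\la^{-1}\partial_aP\delta)&=-\frac{S_n}q\frac{\n K(a)}{\la K(a)}+o(r+\|v\|),\label{g2}\\
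(F,\la\partial_\la P\delta)&=\frac{\sigma S_n}q\Big(\tau-\frac{\kappa\Lambda(a)}{\la^2}\Big)+o(r+\|v\|).\label{g3}
\end{align}
\end{pro}

\begin{proof}
Let $k=K/K(a)$ and $g(t)=\la^{\sigma\tau}t_+^{p-\tau}$. For $\psi\in\cH$,
$$
(F,\psi)=\int\delta^p\psi+(v,\psi)-b\int k\,g(w)\psi,\qquad b=\frac{K(a)\la^{-\sigma\tau}\|w\|^2}{\int Kw_+^s}=1+o(1).
$$
We claim that, in $L^{q'}(\Om)$,
\begin{equation}\label{lin}
k\,g(w)=\delta^p+\mathcal R+p\delta^{p-1}v+o(r+\|v\|),\qquad|\mathcal R|_{q'}\le Cr,
\end{equation}
where
$$
\mathcal R=\frac{\n K(a)\cdot(x-a)+\frac12D^2K(a)(x-a)^2}{K(a)}\,\delta^p-\tau\delta^p\log(\la^{-\sigma}\delta)-\mathbf 1_{n=6}\,\frac{pc_nH(a,a)}{\la}\,\delta^{p-1}.
$$
Indeed, with $\iota=\min(1,(p-1)/2)$,
$$|g(w)-g(P\delta)-g'(P\delta)v|\le C(\delta^{p-\tau-1-\iota}|v|^{1+\iota}+|v|^{p-\tau}),$$
which is $o(\|v\|)$ in $L^{q'}$. Also $kg'(P\delta)-p\delta^{p-1}\to0$ in $L^{n/4}$. Next, Proposition \ref{p:known}(i) gives $|g(P\delta)-g(\delta)+g'(\delta)\varphi|\le C\delta^{p-2}\varphi^2$ and
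$$
|\delta^{p-2}\varphi^2|_{q'}\le C(\la^{8-2n}+\la^{-\frac{n+4}2})\log\la,\qquad|\delta^{p-1}\varphi|_{q'}\le C(\la^{4-n}+\la^{-\frac{n+4}2}\log\la).
$$
Both norms are $o(\la^{-2})$, except the second one when $n=6$. In that case $\varphi$ may be replaced by $c_n\la^{-1}H(a,a)$, with an error $o(\la^{-2})$. Finally, expand $k$ at $a$, and expand $g(\delta)=\delta^p(\la^{-\sigma}\delta)^{-\tau}$ in $\tau$. This proves \eqref{lin}.

Since $(F,w)=0$, \eqref{lin} gives $1-b=O(r+\|v\|)$, and the bound on $\|F\|$ follows. As $\int\delta^pv=(P\delta,v)=0$, Proposition \ref{p:known}(ii) gives \eqref{g1}.

Let $\partial$ be $\la\partial_\la$ or $\la^{-1}\partial_a$. Then $(P\delta,\partial P\delta)=o(1)$ and
$$p\int\delta^{p-1}v\,\partial P\delta=(v,\partial P\delta)+o(\|v\|)=o(\|v\|).$$
Hence $(F,\partial P\delta)=-\int_{\R^n}\mathcal R\,\partial\delta+o(r+\|v\|)$. By parity, only the linear term of $\mathcal R$ contributes when $\partial=\la^{-1}\partial_a$, and this gives \eqref{g2}. For the other derivative, integration by parts gives
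$$
-\int_{\R^n}\mathcal R\,\la\partial_\la\delta=\frac{2c_3}q\frac{\D K(a)}{K(a)\la^2}+\frac{\sigma S_n}q\tau-\mathbf 1_{n=6}\,\frac{c_2H(a,a)}{\la^2},
$$
where $c_2=c_n\int\delta_{0,1}^p$ and $c_3=\frac1{2n}\int|x|^2\delta_{0,1}^q$. When $n=6$ we have $q=6$ and $c_2=20c_3$. This proves \eqref{g3}.
\end{proof}

\section{Proof of Theorem \ref{t:1} and its Corollary}

We first show that a single bubble is the only possible blow-up below the threshold.

\begin{pro}\label{p:blow}
Assume $(A_0)$. Let $\tau_k\to0^+$, and let $u_k$ solve $(P_{\tau_k})$, with $u_k\rightharpoonup0$ in $\cH$ and
$$\int Ku_k^{q-\tau_k}\to E<S_n(K_0^{-\theta}+K_1^{-\theta}).$$
Then, along a subsequence, there are a critical point $y\in\Om$ of $K$, points $x_k\to y$ and numbers $\la_k\to\infty$ such that
$$
E=S_nK(y)^{-\theta},\qquad\tau_k\log\la_k\to0,\qquad\|u_k-K(y)^{-\theta/2}P\delta_{x_k,\la_k}\|\to0 .
$$
\end{pro}

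\begin{proof}
We omit the index $k$ on $u$ and $\tau$, and pass to subsequences freely. The Sobolev inequality gives $E>0$. Put $f=Ku^{s-1}$ and $A=\int f$, so that $A\to0$.

\smallskip
\noindent{\it Step 1: there is one concentration point, and it is critical.}
Let $\mathfrak m$ be the limit of the measures $Ku^s\,dx$ on $\ov\Om$. For smooth $\chi\ge0$ we have $\|\chi u\|^2=\int\chi^2Ku^s+o(1)$. Therefore
$$S_n^{4/n}\Big(\int\chi^qK^{-1}d\mathfrak m\Big)^{2/q}\le\int\chi^2d\mathfrak m.$$
As in \cite{L}, it follows that $\mathfrak m$ is a finite sum of atoms, and that each atom $y$ has mass at least $S_nK(y)^{-\theta}$. Away from the atoms, $Ku^{s-2}\to0$ locally in $L^{n/4}$. The Brezis--Kato argument applied to $0\le u\le\gamma\Gamma*f$, followed by elliptic estimates, gives $u\to0$ in $C^3$ there, up to the boundary.

Apply Lemma \ref{l:poh}(i) in a small ball centered at an atom $y$. If $y\in\partial\Om$, the choice $e=\nu(y)$ gives $\partial_\nu K(y)\ge0$, contrary to $(A_0)$. So $y\in\Om$, and the same identity gives $\n K(y)=0$. Two atoms would force $E\ge S_n(K_0^{-\theta}+K_1^{-\theta})$, so there is only one. Lemma \ref{l:sup} now gives, for every fixed $r>0$,
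\begin{equation}\label{far}
u\le C_rA\ \text{ outside }B(y,r),\qquad\int_{\Om\setminus B(y,r)}f=o(A).
\end{equation}

\noindent{\it Step 2: the highest bubble.}
Let $M=u(x_k)=\max u$. Then $M\to\infty$ and $x_k\to y$. Put
$$\mu=M^{-(s-2)/4},\qquad\tilde u(\xi)=M^{-1}u(x_k+\mu\xi),\qquad g(\xi)=K(x_k+\mu\xi)\tilde u^{s-1},$$
with $\tilde u$ and $g$ extended by zero. Then $\tilde u\le1$, $\tilde u\le\gamma\Gamma*g$ and $M^s\mu^n=M^{\theta\tau}\ge1$. By interior estimates and \cite{Lin}, $\tilde u$ converges locally uniformly to $U=K(y)^{-\theta/2}\delta_{0,\la_*}$, where $\la_*$ is fixed by $U(0)=1$. We claim that
\begin{equation}\label{tau}
\tau\le C(\mu|\n K(x_k)|+\mu^2).
\end{equation}

Fix $r_0$ with $B(y,2r_0)\Subset\Om$. Let $R\le r_0/\mu$ be the largest radius such that $\tilde u\le2U$ on $B_R=B(0,R)$. Then $R\to\infty$. Put
$$m_1=\int_{B_R}g,\qquad m_2=\int_{B_R^c}g,\qquad\Theta=\int_{B_R^c}\Gamma g.$$
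By dominated convergence, $m_1\to m_\infty=K(y)\int U^p$. Note that $U(\xi)\sim\gamma m_\infty\Gamma(\xi)$ at infinity. We first show that
\begin{equation}\label{Theta}
\Theta\ge cR^{4-n}\qquad\text{if }R<r_0/\mu .
\end{equation}
Suppose instead that $R^{n-4}\Theta\to0$. Take $\zeta\in\partial B_R$ with $\tilde u(\zeta)=2U(\zeta)$, and let $B=B(\zeta,R/2)$. Then $\int_Bg\to0$. Since $\tilde u\le1$ and $(n-4)(s-1)>n$, H\"older's inequality gives, for every $\rho>0$,
$$
\sup_\xi\int_B\Gamma(\xi-\eta)\tilde u^{s-2}\,d\eta\le C\rho^4+C_\rho\Big(\int_Bg\Big)^{\frac{s-2}{s-1}} .
$$
So the left side tends to $0$. Lemma \ref{l:sup} then yields $\tilde u\le C(R^{4-n}m_1+\Theta)\le CR^{4-n}$ on $B'=B(\zeta,R/4)$. Now split the integral $\gamma\Gamma*g(\zeta)$ into three parts:
\begin{itemize}
\item $B'$ contributes $o(R^{4-n})$, by the last two bounds;
\item $B_R^c\setminus B'$ contributes $O(\Theta)=o(R^{4-n})$;
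\item $B_R\setminus B'$ contributes $\gamma(m_\infty+o(1))R^{4-n}$, by dominated convergence.
\end{itemize}
Thus $\tilde u(\zeta)\le(1+o(1))U(\zeta)$, a contradiction. This proves \eqref{Theta}.

Write \eqref{poh} on $B(x_k,\mu R)$ and divide it by $M^s\mu^n$. The first term is then at least $c\tau$. The second is $O(\mu|\n K(x_k)|+\mu^2)$, because $\tilde u\le2U$. Restricting the outer integral in $T_1$ to $|\xi|\le1$ shows that the third term is at least $c\Theta$.

The fourth term is $O(\mu^{n-4}(1+m_2))$. For every fixed $r>0$, \eqref{far} gives
$$\mu^{n-4}m_2\le r^{n-4}\Theta+o(1)\mu^{n-4}(m_1+m_2).$$
So the fourth term is $O(\mu^{n-4})+o(\Theta)$.

The right side is $O(R^{n-(n-4)s})=O(R^{1-n})$. This is $o(\Theta)$ if $R<r_0/\mu$, by \eqref{Theta}, and it is $O(\mu^{n-1})$ otherwise. Since $n\ge6$, we obtain \eqref{tau}.

In particular $\tau\log\mu\to0$, $M^\tau\to1$ and $M\mu^\sigma\to1$. Set $\la_k=\la_*/\mu$, $E_1=S_nK(y)^{-\theta}$ and $z_k=u-K(y)^{-\theta/2}P\delta_{x_k,\la_k}$. Since $M^\tau\to1$, we have $\int u^s-\int u^q\to0$. The weak convergence of $\tilde u$ to $U$ in $L^q$ and the Brezis--Lieb lemma now give
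\begin{equation}\label{BL}
\|z_k\|^2\to E-E_1,\qquad K(y)\int|z_k|^q\to E-E_1 .
\end{equation}
It remains to prove that $E=E_1$.

\smallskip
\noindent{\it Step 3: there is no second bubble.}
By \eqref{BL} and the Sobolev inequality, either $E=E_1$ or $E\ge2E_1$. If $K(y)\le K_1$, our bound on $E$ rules out the second case.

Otherwise $y=y_0$ and $y_0$ is nondegenerate. Fix $B=B(y_0,r)$ on which $-(x-y_0)\cdot\n K\ge c|x-y_0|^2$, and use \eqref{poh} on $B$. By \eqref{far}, both $T_1$ and the right side are $O(A^s)=o(A^2)$, while
$$T_2=s\gamma\sigma\big(H(y_0,y_0)+o(1)\big)A^2.$$
Since $H>0$, \eqref{poh} and \eqref{tau} give
$$
\int_B|x-y_0|^2u^s\le C\tau\le C(\mu|x_k-y_0|+\mu^2).
$$
The part of this integral over $B(x_k,\mu)$ is at least $c(|x_k-y_0|^2+\mu^2)$. Hence $|x_k-y_0|\le C\mu$, and so $\int_B|x-x_k|^2u^s\le C\mu^2$. Consequently
$$\int_{|\xi|>L}\tilde u^s\le CL^{-2}+o(1)\quad\text{for every }L>0,$$
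and $E=K(y_0)\int U^q=E_1$.
\end{proof}

From now on we assume $(A_0)$, $(B_1)$ and \eqref{pinch}. We also suppose that
\begin{equation}\label{nosol}
(P)\text{ has no solution with }\int Ku^q<S_n\bar c^{-\theta}.
\end{equation}
The critical points of $K$ in $D$ form a compact set $\cC\subset\operatorname{int}D$. Choose an open set $\Om'$, with $D\subset\Om'\Subset\Om$, whose closure contains no other critical point. Choose $m\ge1$ and $L\in C^1(\ov\Om)$ such that $1/m\le L\le m$, and $L=\kappa\Lambda$ near $\cC$. In the coordinates of Proposition \ref{p:known}(iii), define
$$
N=\Big\{a\in D,\quad\frac1{2m}\le\tau\la^2\le2m,\quad\|v\|\le\tau^{1/4}\Big\}\subset\Sigma .
$$

\begin{pro}\label{p:flow}
Fix $\ell<(S_n\bar c^{-\theta})^{4/n}$. For small $\tau>0$ there is a locally Lipschitz vector field $Y$ on $\Sigma\cap\{u_+\ne0\}$, bounded on $\{J_\tau\le\ell\}$, with the following properties.

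1) $dJ_\tau(Y)\le0$, and $dJ_\tau(Y)\le-c_\tau<0$ on $\{J_\tau\le\ell\}\setminus N$.

2) $N$ is positively invariant under the flow of $Y$.
\end{pro}

\begin{proof}
Put
\begin{align*}
N^+&=\{a\in\Om',\ \ 1/(3m)<\tau\la^2<3m,\ \ \|v\|<2\tau^{1/4}\},\\
N_0&=N^+\cap\{|\n K(a)|\le1/\la,\ \ |\tau\la^2-L(a)|\le1/(4m),\ \ \|v\|\le\tau^{1/2}\}.
\end{align*}
For small $\tau$, the set $N_0$ is closed and lies in the interior of $N$.

We first show that, for small $\tau$, every critical point of $J_\tau$ in $\Sigma\cap\{J_\tau\le\ell\}$ belongs to $N_0$. Take a sequence of such points with $\tau\to0$, and consider the corresponding solutions of $(P_\tau)$. Their weak limit is zero, by \eqref{nosol}. So Proposition \ref{p:blow} applies, and it gives a critical point $y$ with $K(y)>\bar c$. The coordinates satisfy $a\to y$, $\tau\log\la\to0$ and $\|v\|\to0$. Since $F=0$, Proposition \ref{p:grad} yields in turn
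$$
\|v\|\le Cr,\qquad\la^{-1}|\n K(a)|=o(\tau+\la^{-2}),\qquad\tau\la^2\to\kappa\Lambda(y).
$$
Thus $\Lambda(y)\ge0$, and $(B_1)$ gives $y\in\cC$. The three relations then place the sequence in $N_0$.

Let $\Pi$ be the orthogonal projection onto $E_{a,\la}$. Define a vector field $W$ on $N^+$ by
$$
\dot a=\la^{-2}\n K(a),\qquad\dot\la=\la\big(L(a)\la^{-2}-\tau\big),\qquad\dot v=\dot\Pi v-\kappa_0v,
$$
where $\kappa_0>0$ is a small constant. Since $\Pi\dot\Pi\Pi=0$, these equations preserve the condition $v\in E_{a,\la}$, and $\|v\|$ does not increase. The point $a$ follows the gradient lines of $K$. Moreover $\dot\la\ge0$ if $\tau\la^2\le1/m$, and $\dot\la\le0$ if $\tau\la^2\ge m$. Hence $N$ is positively invariant under $W$.

The second normalized derivatives of $P\delta_{a,\la}$ are bounded in $\cH$, so $\|\dot\Pi\|\le C(\la|\dot a|+|\dot\la|/\la)\le Cr$. Where $L\ne\kappa\Lambda$ we have $|\n K|\ge c$, and therefore $\la^{-2}=o(r)$. Thus $\kappa\Lambda$ may be replaced by $L$ in \eqref{g3}. Put $r_1=\la^{-1}|\n K(a)|+|L(a)\la^{-2}-\tau|$. Proposition \ref{p:grad} gives
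$$
(F,\dot w)\le-cr_1^2-c\kappa_0\|v\|^2+C\kappa_0r\|v\|+o\big((r+\|v\|)^2\big).
$$
On $N^+\setminus N_0$, either $r\le Cr_1$, or $r\le C\tau$ and $\|v\|\ge\tau^{1/2}$. In both cases, if $\kappa_0$ is fixed small and then $\tau$ is small, we get $dJ_\tau(W)\le-c\tau^2$.

Take Lipschitz cut-off functions $\chi_0,\chi_1$ with values in $[0,1]$, such that $\chi_0=0$ on $N_0$, $\chi_0=1$ outside $N$, $\chi_1=1$ on $N$, and $\operatorname{supp}\chi_1\subset N^+$. Set
$$Y=\chi_0\big(\chi_1W-(1-\chi_1)\n J_\tau\big).$$
By the Palais--Smale condition, $\|\n J_\tau\|$ is bounded away from $0$ on $\{J_\tau\le\ell\}\setminus\operatorname{int}N$. This gives 1). On $N$ we have $Y=\chi_0W$, which gives 2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:1}]
Suppose that \eqref{nosol} holds, and put $\bar\ell=(S_n\bar c^{-\theta})^{4/n}$. For $x\in K^{\bar c}$ let
$$\Phi_\la(x)=P\delta_{\phi_1(x),\la}/\|P\delta_{\phi_1(x),\la}\|.$$
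The set $\phi_1(K^{\bar c})$ is compact in $\Om$. On it $K\ge\bar c$, with equality only at critical points, and at those points $\Lambda<0$ by $(B_1)$. Hence \eqref{energy} gives $\max J_0\circ\Phi_{\la_0}<\bar\ell$ for large $\la_0$. Since $\min_DK>\bar c$, we can also use the second line of \eqref{energy} on $D$. We may therefore fix $\la_0$ and $\ell<\bar\ell$ such that, for all small $\tau$,
$$
J_\tau\circ\Phi_{\la_0}\le\ell\ \text{ on }K^{\bar c},\qquad J_\tau\circ\Phi_\la\le\ell\ \text{ on }D\quad\text{for }\la_0\le\la\le\tau^{-1/2}.
$$
Let $\eta_t$ be the flow of $Y$. By Proposition \ref{p:flow}, $\eta_T$ maps $\{J_\tau\le\ell\}$ into $N$ for $T=\ell/c_\tau$. Composing with the coordinate $a:N\to D$ gives a continuous map
$$\Psi=a\circ\eta_T\circ\Phi_{\la_0}:K^{\bar c}\to D.$$
By moving $\la$, we see that $\Psi|_D$ is homotopic to $a\circ\eta_T\circ\Phi_{\tau^{-1/2}}$. Now $\Phi_{\tau^{-1/2}}(D)\subset N$, and $N$ is positively invariant. So we may decrease $T$ to $0$, and we reach the map $\phi_1|_D$. This map is homotopic to the identity of $D$, which contradicts $(B_2)$.
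\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:1}]
By $(A_3)$ we have $l\ge1$, and so $K_1=K(y_1)$. Choose $b\in(\bar c,K(y_l))$ above all the values $K(y_i)$ with $i>l$. Let $D=\{K\ge b,\ d\ge d_0\}$, with $d_0>0$ small. Then $(B_1)$ follows from $(A_0)$--$(A_2)$.

By classical Morse theory, the inclusions $X\subset D\subset K^b$ are homotopy equivalences. So $D$ is not contractible, by $(A_3)$, while the inclusion $D\subset K^{\bar c}$ is null-homotopic, by $(A_4)$. This implies $(B_2)$, and Theorem \ref{t:1} applies. The last assertion follows from $K(y_1)\le K(y_0)$.
\end{proof}

\section{Proof of Theorem \ref{t:2}}

Here $\Om$ is the unit ball, and $B_\rho$ denotes the ball of radius $\rho$ centered at $0$. We write $x=(t,z)\in\R\times\R^{n-1}$ and $e=(1,0)$. The parameters are
$$\beta\ge1,\qquad0<r<1/8,\qquad0<\e<1/64,\qquad L_0,L_1\ge0.$$
Constants $c,C$ depend only on $n$. Constants $C'$ may also depend on $\beta$, and constants $C'_r$ on $\beta$ and $r$. None depends on $\e$, $L_0$, $L_1$ or the solution.

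Put $y_0=-e/2$, $y_1=\e e$ and $y_2=-\e e$. Define $g$ by
$$
g(0)=0,\qquad g'(t)=\beta\,(t+\tfrac12)(\e^2-t^2)(\e^2+t^2)^{\frac{n-7}2}.
$$
Then $|g'|\le C\beta$ on $[-1,1]$. Fix a smooth nondecreasing function $\psi$, depending only on $n$ and $\beta$, with $\psi=0$ on $[0,1/4]$ and $\psi'\ge2\sup|g'|+2$ on $[1/2,1]$. Let $r_0=r$ and $r_1=\e/2$. For $i=0,1$ put
$$h_i(x)=\exp\Big(-\frac1{r_i^2-|x-y_i|^2}\Big)\quad\text{in }B(y_i,r_i),\qquad h_i=0\quad\text{elsewhere}.$$
Our function is
$$
K=K_*+L_0h_0+L_1h_1,\qquad K_*=\exp\big(g(t)-\e^{n-4}|z|^2-\psi(|z|)\big).
$$

We have $1/C'\le K_*\le C'$. In $B(y_i,r_i)\setminus\{y_i\}$, we have $(x-y_i)\cdot\n K_*<0$ and $(x-y_i)\cdot\n h_i\le0$. So the critical points of $K$ are the nondegenerate maxima $y_0,y_1$ and the nondegenerate saddle point $y_2$. Since $g''(-\e)\ge c\beta\e^{n-6}$, we have $\Lambda(y_2)<0$ when $\beta$ is large.

On $\partial\Om$, the inequality $tg'(t)>0$ can hold only for $-1/2<t<\e$. There $|z|>1/2$, and the term $\psi$ dominates. Hence $(A_0)$ holds. If $K(y_0)\ge K(y_1)$, then $(A_1)$--$(A_3)$ hold with $l=1$ and $X=\{y_0,y_1\}$. Finally $(A_4)$ holds with $\bar c=K(y_2)$, because $K\ge K(y_2)$ on the segment $[y_0,y_1]$.

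\begin{pro}\label{p:non}
There are $\beta,r,\e_0,C_0$, depending only on $n$, such that $(P)$ has no solution if $\e\le\e_0$, $L_0\ge C_0\e^{-4}$ and $L_1\ge0$.
\end{pro}

The proof needs three lemmas. Let $u$ be a solution, and put
$$
f=Ku^p,\qquad A=\int_\Om f\,d(x)\,dx,\qquad A_*=\int_{B_{1/8}}f .
$$
The function $K$ is radial and nonincreasing in $z$, and the system $-\D u=\omega$, $-\D\omega=Ku^p$ is cooperative. So the method of moving planes \cite{T,dF} applies in every direction orthogonal to $e$. It shows that $u$, and hence $f$, is radial and nonincreasing in $z$.

By \eqref{green}, $u\ge cA$ on $B_{7/8}$. Moreover, if $0\le\tilde f\le f$ is supported in $B_{7/8}$ and $y\in B_{7/8}$, then \eqref{green} gives
$$u(x)\ge c|x-y|^{4-n}\int_{|x'-y|\le|x-y|}\tilde f(x')\,dx'\qquad(x\in B_{7/8}).$$
Integrating this against $|x-y|^{n-4}\tilde f(x)$, we obtain
\begin{equation}\label{mass}
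\Big(\int\tilde f\Big)^2\le C\int|x-y|^{n-4}u\tilde f .
\end{equation}

\begin{lem}\label{l:har}
Let $x=(t,z)$ and $x'=(t',z)$ be points of $B_{7/8}$, with $z\ne0$ and $|t-t'|\le2|z|$. Then $u(x)\le Cu(x')$ and $u(x)\le C|z|^{4-n}A$.
\end{lem}

\begin{proof}
Split the Green integral for $u(x)$ at $|y-x|=|z|/16$. On the far part, \eqref{green} gives $G(x,y)\le CG(x',y)$ and $G(x,y)\le C|z|^{4-n}d(y)$.

For $y=(t'',z'')$ in the near part, monotonicity in $z$ gives
$$f(y)\le C|z|^{1-n}\int_{|\zeta|\le|z|/2}f(t'',\zeta)\,d\zeta.$$
Also $\int_{|z''-z|\le|z|}\Gamma(x-y)\,dz''\le C|z|^3$. So the near part is at most $C|z|^{4-n}\int_Qf$, where
$$Q=\{(t'',\zeta):|t''-t|<|z|/16,\ |\zeta|\le|z|/2\}\subset B_{15/16}.$$
On $Q$ we have $d\ge c$ and $G(x',\cdot)\ge c|z|^{4-n}$. Both claims follow.
\end{proof}

Let $V$ be a smooth vector field with compact support in $\Om$. Compute $\int fV\cdot\n u$ by parts and by the Green representation. This gives
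\begin{equation}\label{V}
\int V\cdot\n K\,u^q=-\frac{q\gamma}2\iint\cK(x,y)f(x)f(y)\,dx\,dy,
\end{equation}
where
$$\cK=V(x)\cdot\n_xG+V(y)\cdot\n_yG+\tfrac1q\big(\dv V(x)+\dv V(y)\big)G.$$
Write $\cK=\cK_\Gamma-\cK_H$, according to the decomposition $G=\Gamma-H$. Then
\begin{equation}\label{KG}
\cK_\Gamma=(n-4)\Gamma(x-y)\Big[\frac{\dv V(x)+\dv V(y)}{2n}-\frac{(V(x)-V(y))\cdot(x-y)}{|x-y|^2}\Big].
\end{equation}
The bracket vanishes for translations, for dilations, and for the conformal field
$$
Z(x)=(\e^2-t^2+|z|^2,\,-2tz),
$$
which expands at $y_2$ and contracts at $y_1$. Put
$$\rho(x)=\e+|x|,\qquad b(t)=\big||t|-\e\big|,\qquad\varpi(x)=\operatorname{dist}(x,\{y_1,y_2\})=(b^2+|z|^2)^{1/2}.$$

\begin{lem}\label{l:pair}
Let $0\le\chi\le1$ be measurable, with $\chi=1$ on $B_{1/16}$ and $\chi=0$ outside $B_{1/4}$. If $\e$ is small in terms of $\beta$, then
\begin{equation}\label{pair}
\int\chi Z\cdot\n K\,u^q\ge c\beta\int\chi\,\varpi^2\rho^{n-5}Ku^q-C'\e^{-3}A^q.
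\end{equation}
Moreover,
\begin{equation}\label{pairmass}
A_*\int_{B_{1/8}}\rho f\le C\int_{B_{1/8}}\varpi^2\rho^{n-5}Ku^q .
\end{equation}
\end{lem}

\begin{proof}
On $B(y_1,\e/2)$ we have $-Z\cdot(x-y_1)\ge\e\varpi^2$. Hence $Z\cdot\n h_1\ge\e^{-3}\varpi^2h_1\ge\beta\varpi^2\rho^{n-5}h_1$. Also $h_0=0$ on $B_{1/4}$. It therefore suffices to prove \eqref{pair} with $K_*$ in place of $K$. On $B_{1/4}$,
$$
Z\cdot\n\log K_*=(\e^2-t^2)g'+|z|^2g'+4\e^{n-4}t|z|^2 .
$$
Let $\mathcal O=B_{1/4}\cap\{|z|\le\eta(\e+|t|)\}$, where $\eta\le1/10$ will depend only on $n$. On $\mathcal O$, the function $\rho$ is comparable to $\e+|t|$. Hence $(\e^2-t^2)g'\ge c\beta b^2\rho^{n-5}$ and $|g'|\le C\beta b\rho^{n-6}$ there, so that
\begin{equation}\label{cone}
Z\cdot\n\log K_*\ge\beta\rho^{n-5}\big(cb^2-C(\eta+\e^2)\varpi^2\big)\quad\text{on }\mathcal O.
\end{equation}

Let $\mathcal O'=\mathcal O\cap\{b<|z|\}$. On $\mathcal O\setminus\mathcal O'$ we have $\varpi^2\le2b^2$. On $\mathcal O'$ we have $b<|z|<\e/3$. The shear
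$$(t,z)\mapsto(t',z)=(t+2|z|\operatorname{sgn}t,\,z)$$
is injective and measure preserving, and it maps $\mathcal O'$ into $\mathcal O\cap B_{4\e}$, with $b(t')>|z|$. It changes $\rho$ and $K_*$ by factors bounded in terms of $n$, because $|g|\le C\beta\e^{n-4}\le1$ for $|t|\le4\e$. Lemma \ref{l:har} therefore gives
$$
\int_{\mathcal O}\chi\varpi^2\rho^{n-5}K_*u^q\le C\int_{\mathcal O}\chi b^2\rho^{n-5}K_*u^q.
$$
For $\eta$ and $\e$ small, this and \eqref{cone} prove \eqref{pair} for the integrals over $\mathcal O$, with no error term.

On $B_{1/4}\setminus\mathcal O$ we have $|z|\ge c\rho$, so $u\le C\rho^{4-n}A$ by Lemma \ref{l:har}. Also $|Z\cdot\n K_*|+\beta\varpi^2\rho^{n-5}K_*\le C'\rho^{n-3}$. This region thus contributes at most $C'A^q\int\rho^{-n-3}\le C'\e^{-3}A^q$, and \eqref{pair} follows.

The left side of \eqref{pairmass} is at most
$$2\iint_{|y|\le|x|<1/8}\rho(x)f(x)f(y)\,dy\,dx.$$
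If $|x|\ge2\e$, then $\varpi(x)\ge c\rho(x)$ and $\int_{|y|\le|x|}f\le C\rho(x)^{n-4}u(x)$. This handles the part $|x|\ge2\e$. The remaining part is at most $C\e(\int_{B_{2\e}}f)^2$. Apply \eqref{mass} on the two halves $B_{2\e}\cap\{\pm t>0\}$, with centers $y_1$ and $y_2$. Since $n\ge6$, we have $\e\varpi^{n-4}\le C\varpi^2\rho^{n-5}$, and \eqref{pairmass} follows.
\end{proof}

The next lemma shows that a small mass must be located mainly near $y_1$ and $y_2$. Let $\cS=B_{1/5}\setminus B_{1/12}$.

\begin{lem}\label{l:loc}
Given $\beta$, we can choose $r$ so that the following holds for $\e$ small and $L_0$ large, in terms of $\beta$. If $A\le\e^\sigma$, then $A\le2A_*$ and $|u|_{L^q(\cS)}\le C'A$.
\end{lem}

\begin{proof}
Choose a smooth function $\phi(t)$, bounded in $C^4$ uniformly in $\e$, such that
$$
\phi=\e^2-t^2\ \text{ for }|t|\le\tfrac18,\qquad\phi=-(t+\tfrac12)\ \text{ for }|t|\ge\tfrac14,\qquad\phi\le-c\ \text{ for }\tfrac1{32}\le|t|\le\tfrac14 .
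$$
Let $\chi_0$ be a cut-off equal to $1$ on $[0,1/8]$ and to $0$ beyond $1/4$. Put
$$
V=\chi_0(|z|)\Big[\big(\phi-\tfrac12\phi''|z|^2,\ \phi'z\big)+(x-y_0)\Big],\qquad W=V-(x-y_0).
$$
Then $V$ is supported in $B_{1/2}\cap\{|t|\le1/4\}$, and $W=Z$ on $B_{1/8}$. For $|z|\le1/8$, the symmetric part of $DV$ is $(\phi'+1)I+O(|z|^2)$. By Lemma \ref{l:poh}(ii),
$$\int W\cdot\n K\,u^q\le\int V\cdot\n K\,u^q.$$

We estimate the right side by \eqref{V}. Fix $\alpha\in(0,1/32)$, depending only on $n$ and to be chosen below. Let $T=\{|z|\le\alpha,\ 1/16\le|t|\le5/16\}$. By \eqref{green}, the pairs with $|x-y|\ge\alpha$ contribute at most $C_\alpha A^2$. The same holds for $\cK_H$ on the remaining pairs. For $\cK_\Gamma$ and $|x-y|<\alpha$, with $x=(t,z)$, there are three cases.
\begin{itemize}
\item If $|z|>\alpha$, then $|\cK_\Gamma|\le C\Gamma\le CG$, and $u(x)\le C_\alpha A$ by Lemma \ref{l:har}. The contribution is at most $C_\alpha A^2$.
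\item If $|z|\le\alpha$ and $x\notin T$, then $\cK_\Gamma=0$.
\item If $x\in T$, then \eqref{KG} and Taylor's formula give $|\cK_\Gamma|\le C\alpha\Gamma\le C\alpha G$.
\end{itemize}
Hence, with $C$ independent of $\alpha$,
\begin{equation}\label{up}
\int W\cdot\n K\,u^q\le C\alpha\int_TK_*u^q+C_\alpha A^2 .
\end{equation}

We now bound the left side from below. Since $A\le\e^\sigma$, we have $A^{q-2}\le\e^4$. So by \eqref{pair}, the ball $B_{1/16}$ contributes at least $-C'A^2$. Outside this ball we have $h_1=0$ and
$$W\cdot\n h_0\ge2r^{-4}|x-y_0|^2h_0.$$
For the term $K_*$ we distinguish three regions.
\begin{itemize}
\item On $B_{7/8}\cap\{|z|>\alpha\}$, Lemma \ref{l:har} bounds the contribution in absolute value by $C'A^q\le C'A^2$.
\item On $\Om_1=(B_{7/8}\setminus B_{1/16})\cap\{|z|\le\alpha\}$ we have $|t|\ge1/32$. If $|t|\le1/4$, then $W\cdot\n\log K_*=\phi g'+O(\beta\alpha^2)$. If $|t|\ge1/4$, then $W\cdot\n\log K_*\ge-(t+\frac12)g'$. So, for small $\alpha$, $W\cdot\n\log K_*\ge c(t+\frac12)^2$ on $\Om_1$.
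\item On $\Om_2=\Om\setminus B_{7/8}$ we have $W\cdot\n\log K_*\ge-(t+\frac12)g'+|z|\psi'(|z|)\ge c$. Indeed, either $|t|\ge5/8$ or $|z|>1/2$.
\end{itemize}
As $T\subset\Om_1$ and $|t+\frac12|\ge3/16$ on $T$, we can fix $\alpha$ so that the integral over $T$ in \eqref{up} is absorbed. We obtain
\begin{equation}\label{loc}
r^{-4}\int|x-y_0|^2L_0h_0u^q+\int_{\Om_1}(t+\tfrac12)^2u^q+\int_{\Om_2}u^q\le C'A^2 .
\end{equation}

By \eqref{mass}, \eqref{loc} and $n\ge6$, we have $(\int L_0h_0u^p)^2\le C'r^4A^2$. Fix $r$ so that $\int L_0h_0u^p\le A/8$. For $L_0$ large we have $K_*\le L_0h_0$ on $B(y_0,r/2)$, and hence $\int_{B(y_0,r/2)}K_*u^p\le A/8$.

Let $\Om_3=\Om\setminus(B_{1/16}\cup B(y_0,r/2))$. Use Lemma \ref{l:har} on the part of $\Om_3\cap B_{7/8}$ where $|z|\ge\min(\alpha,r/4)$, and \eqref{loc} on the rest of $\Om_3$. This gives $\int_{\Om_3}u^q\le C'_rA^2$. By H\"older's inequality,
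$$\int_{\Om_3}K_*u^p\le C'_rA^{2p/q}\le A/4$$
for small $\e$, since $2p/q>1$. Altogether $A\le\int f\le A_*+A/2$, which is the first claim.

Finally let $\tilde f$ be the restriction of $f$ to $B_{1/4}\setminus B_{1/16}\subset\Om_3$. Then $|\tilde f|_{q'}\le C'A^{2p/q}\le C'A$, and $u\le\gamma\Gamma*\tilde f+CA$ on $\cS$. The Hardy--Littlewood--Sobolev inequality gives the second claim.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:non}]
Suppose first that $A\le\e^\sigma$. Apply \eqref{V} with $V=\chi Z$, where $0\le\chi\le1$ is smooth, equal to $1$ on $B_{1/8}$, and supported in $B_{1/6}$. Then $|V|+|\dv V|\le C\rho$. Since $\cK$ is symmetric, three cases cover all pairs.
\begin{itemize}
\item If $x,y\in B_{1/8}$, then $\cK_\Gamma=0$ and $|\cK|\le C(\rho(x)+\rho(y))$.
\item If $x\in B_{1/10}$ and $y\notin B_{1/8}$, then $|\cK|\le C\rho(x)d(y)+C\mathbf 1_\cS(y)$.
\item If $x\notin B_{1/10}$ and $y\notin B_{1/8}$, then $|\cK|\le CG(x,y)(\mathbf 1_\cS(x)+\mathbf 1_\cS(y))$.
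\end{itemize}
Using Lemma \ref{l:loc}, we find
$$
\int\chi Z\cdot\n K\,u^q\le CA\int_{B_{1/8}}\rho f+CA\int_\cS f+C\int_\cS uf\le CA_*\int_{B_{1/8}}\rho f+C'A^q .
$$
Combining this with Lemma \ref{l:pair} gives
$$
(c\beta-C)\,A_*\int_{B_{1/8}}\rho f\le C'\e^{-3}A^q .
$$
Here $c$ and $C$ depend only on $n$. We fix $\beta$ so large that $c\beta-C\ge1$ and $\Lambda(y_2)<0$. This fixes $r$ and $\e_0$ as well, so from now on all constants depend only on $n$. Since $\rho\ge\e$ and $A_*\ge A/2$, we get $\e A^2\le C\e^{-3}A^q$, that is,
$$A^{p-1}\ge c\e^4.$$
This inequality also holds when $A>\e^\sigma$, because $\sigma(p-1)=4$.

On the other hand, $u\ge cA$ on $B(y_0,r)$. Therefore $A\ge c\int L_0h_0u^p\ge cL_0A^p$. The two bounds together force $L_0\le C\e^{-4}$, and the proposition follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:2}]
Fix $\beta,r,\e_0,C_0$ as in Proposition \ref{p:non}. Let $C_1$ be a large constant depending on $n$, and put $R_0=C_1\e_0^{-4}$.

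If $R\ge R_0$, take $\e=(C_1/R)^{1/4}$ and $L_1=0$, and choose $L_0$ so that $K(y_0)=RK(y_1)$. Then $cR\le K(y_0)\le CR$. If $C_1$ is large, we also have $L_0\ge cR\ge C_0\e^{-4}$, so $(P)$ has no solution. Moreover,
$$
K(y_2)^{-\theta}-K(y_1)^{-\theta}\le C\int_{-\e}^\e g'\le C\e^{n-4}=C(C_1/R)^\theta\le C_nK(y_0)^{-\theta}.
$$

If $1\le R<R_0$, keep the values of $\e$ and $L_0$ used for $R_0$, and choose $L_1>0$ so that $K(y_1)=K(y_0)/R$. Again $(P)$ has no solution. The ratio $K(y_0)/K(y_2)$ does not depend on $L_1$, so it is a constant depending only on $n$. The required inequality therefore holds after enlarging $C_n$.

In both cases $(A_0)$--$(A_4)$ were checked at the beginning of this section.
\end{proof}

\end{document}
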